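# Computing Mim-Width and $\mathcal F$-Branchwidth on Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiben, Ganian, Hamm, Jaffke and Kwon showed that computing mim-width, and more generally $\mathcal F^*$-branchwidth, is fixed-parameter tractable when parameterized by treewidth and maximum degree. They asked whether treewidth alone suffices. We answer this for all seven choices of $\mathcal F^*$. It suffices for the family of chain graphs, whereas the other six problems are NP-hard on graphs of constant pathwidth. In particular, recognizing graphs of mim-width at most 2 is NP-complete on graphs of treewidth at most 7. We then show that, for mim-width, the degree bound can be relaxed to the exclusion of a subdivided fan. This yields one fixed-parameter algorithm that covers the parameterizations by treewidth plus degree, by treedepth and by feedback edge set number.

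## 1 Introduction

Algorithms that exploit a width parameter usually need a decomposition of small width as part of their input. For *mim-width* [13], finding one is a long-standing difficulty. Computing mim-width is W[1]-hard [12], and Bergougnoux, Bonnet and Duron [2] proved that it is para-NP-hard. Dupré la Tour, Lafond and Ndiaye [8] subsequently showed that recognizing graphs of mim-width at most 2 is NP-complete. The last two reductions produce dense graphs of unbounded treewidth. The fixed-parameter algorithm of Korhonen and Oum [11] for the branch-width of connectivity functions does not apply, since the cut-function of mim-width is not submodular.

Eiben, Ganian, Hamm, Jaffke and Kwon [9] placed mim-width in the framework of $\mathcal F$-branchwidth. They reduced the approximation of all measures in this framework to the problem $\mathcal F^*$-Branchwidth, where $\mathcal F^*$ is a union of three *primal* families: matchings, chains and anti-matchings. Their main algorithmic result gives fixed-parameter algorithms for treewidth plus maximum degree and for treedepth, and a linear kernel for the feedback edge set number. They left open whether the problem is fixed-parameter tractable for treewidth alone. To our knowledge, this has remained open even for mim-width.

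**Contribution.** Our first result settles this question for every $\mathcal F^*$.

**Result 1.** *If $\mathcal F^*$ consists of the chains only, then $\mathcal F^*$-Branchwidth is fixed-parameter tractable when parameterized by treewidth. For each of the other six non-empty unions of primal families, it is NP-hard on graphs of constant pathwidth and constant feedback vertex set number.*

For mim-width, hardness holds for every target width $k\ge2$. For $k=2$, deleting six vertices from our instances leaves a forest, so this strengthens the NP-completeness result of [8]. The value 2 is optimal: we show that deciding width at most 1 is fixed-parameter tractable by treewidth for every $\mathcal F^*$.

The hard instances contain long paths with many edges to one vertex. Our second result shows that this is unavoidable. The *$h$-fan* consists of a path on $h$ vertices and a vertex adjacent to all of them. The *fan number* $\operatorname{fan}(G)$ is the largest $h$ such that $G$ contains a subdivision of the $h$-fan.

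**Result 2.** *If $\mathcal F^*$ contains the matchings, then $\mathcal F^*$-Branchwidth is fixed-parameter tractable when parameterized by treewidth and fan number. In particular, this holds for mim-width.*

The fan number is at most the maximum degree, less than $2^{\operatorname{td}(G)}$, and at most the feedback edge set number plus one. For mim-width, Result 2 therefore implies fixed-parameter tractability under all three parameterizations of [9]. It also covers tree-partition-width, which bounds both treewidth and fan number [7]. The extension is strict. If we replace each edge of a long path by many paths of length two, we obtain treewidth 2 and fan number 3, while degree, treedepth and feedback edge set number are all unbounded.

**Organization of the Paper.** Section 2 fixes notation, and Section 3 states the two theorems behind our results and outlines their proofs. Section 4 contains the reductions and Section 5 the algorithm.

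## 2 Preliminaries

**Branch Decompositions.** A *branch decomposition* of $G$ is a subcubic tree whose leaves are the vertices of $G$. We suppress nodes of degree two when convenient. Every tree edge defines a *cut* $(X,Y)$ of $V(G)$, and we say that $X$ and $Y$ are *displayed*. An edge of $G$ *crosses* $X$ if exactly one of its ends lies in $X$. The crossing edges form the *cut graph* $G[X,Y]$. Two crossing edges are *independent* if they form an induced matching in the cut graph.

**Primal Families.** The members of order $n$ of $\mathcal F_{\rm match}$, $\mathcal F_{\rm chain}$ and $\mathcal F_{\rm anti}$ are the bipartite graphs with sides $a_1,\dots,a_n$ and $b_1,\dots,b_n$ in which $a_ib_j$ is an edge exactly if $i=j$, $i\le j$ and $i\ne j$, respectively. Let $\mathcal F^*$ be a non-empty union of these families. The width of a cut is the largest order of a member of $\mathcal F^*$ induced in its cut graph. The width of a decomposition is the largest width of its cuts. The problem $\mathcal F^*$-Branchwidth asks for a decomposition of minimum width. This minimum is at most $\operatorname{tw}(G)+1$ [9], and for $\mathcal F^*=\mathcal F_{\rm match}$ it is the mim-width.

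For a target width $k\ge1$, an *obstruction* is a member of $\mathcal F^*$ of order $k+1$. A set is *good* if its cut graph has no induced obstruction. A decomposition is *good* if all its displayed sets are, that is, if its width is at most $k$. Every obstruction is connected or a matching, and has neither isolated vertices nor twins. The anti-matchings of orders 2 and 3 are $2K_2$ and $C_6$.

**Observation 2.1.** *If $X$ is good and $X'$ is a union of components of $G[X]$, then $X'$ is good.*

Indeed, the vertices of $X\setminus X'$ are isolated in the cut graph of $X'$, and so belong to no obstruction.

**Tools.** We use Ramsey's theorem for pairs, Bodlaender's fixed-parameter algorithm for optimal tree decompositions [3], and the following results of Courcelle [6].

**Fact 2.2.** *Deciding an $\mathrm{MSO}_2$ property is fixed-parameter tractable by treewidth and formula length. Moreover, for every $\mathrm{MSO}_2$ sentence $\varphi$ and integer $s$, the graphs with an ordered boundary of size $s$ fall into a computably bounded number of computable classes, such that replacing a boundaried subgraph by one of the same class preserves the truth of $\varphi$.*

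## 3 Overview of Technical Contributions

### 3.1 Pathwidth and Feedback Vertex Set

**Theorem 3.1.** *Deciding whether the $\mathcal F^*$-branchwidth is at most $k$ is NP-complete on graphs that become a forest of pathwidth at most 2 after deleting $2k+2$ vertices, in each of the following cases:*

1. *$\mathcal F^*=\mathcal F_{\rm match}$ and $k\ge2$;*
2. *$\mathcal F_{\rm match}\subseteq\mathcal F^*$ and $k\ge9$;*
3. *$\mathcal F^*$ is $\mathcal F_{\rm anti}$ or $\mathcal F_{\rm anti}\cup\mathcal F_{\rm chain}$, and $k=2$.*

We call the deleted vertices *hubs*. They force every good decomposition to sweep through the forest in steps of constant size. They also forbid two independent crossing edges of the same color, where the colors are encoded by adjacency to hubs. Two paths with alternating colors that are swept at the same time must then advance at the same speed. This allows us to compare lengths, and hence to encode bin packing.

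### 3.2 Treewidth and Fan Number

**Theorem 3.2.** *Given a graph $G$ and $k\ge1$, one can find a decomposition of width at most $k$, or report that none exists, in fixed-parameter time for the parameter*

- *(a) $\operatorname{tw}(G)$, if $\mathcal F^*=\mathcal F_{\rm chain}$ or $k=1$;*
- *(b) $\operatorname{tw}(G)+\operatorname{fan}(G)$, if $\mathcal F_{\rm match}\subseteq\mathcal F^*$.*

Here we show that such synchronization cannot occur. For any small separation, some good decomposition alternates between the two sides only a bounded number of times. This strategy goes back to the typical sequences of Bodlaender and Kloks [4], which are also used in [9], and to the Dealternation Lemma of Bojańczyk and Pilipczuk [5]. The new step is to separate the components that interact with hubs, which turn out to be short-lived, from those that do not. The algorithm then follows by graph reduction in the style of [1].

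A graph of width 0 is complete or edgeless, and all its decompositions are optimal. For other graphs we try $k=1,\dots,\operatorname{tw}(G)+1$. Thus the two theorems imply Results 1 and 2.

## 4 Pathwidth and Feedback Vertex Set

In this section we prove Theorem 3.1. Membership in NP is immediate for fixed $k$. We reduce from Unary Bin Packing, which is NP-complete [10]. Given positive integers $s_1,\dots,s_n,b,q$ in unary, it asks whether the $s_i$ can be distributed among $b$ bins with sum at most $q$ each.

### 4.1 Schedules

Let $z$ be a constant, to be chosen sufficiently large in terms of $k$. A *zone* is a path on $z$ vertices that all have the same color, 0 or 1. The *skeleton* is the forest with the following parts.

- The *template* is a path from a vertex $\alpha$ to a vertex $\omega$, made of $b(2q+2)-1$ zones with colors $0,1,0,\dots,0$. The zones whose index is divisible by $2q+2$ are *barriers*, and have color 1. They separate $b$ *bins* of $2q+1$ zones each.
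- Each barrier has a *branch*. This is a zone of color 0 whose first vertex is joined to a middle vertex of the barrier.
- For each $i$ there is an *item*, a path made of $2s_i+1$ zones with colors $1,0,\dots,1$.

The *color* of an edge crossing a set $X$ is the color of its end outside $X$. A set $X$ of skeleton vertices is *clean* if $\alpha\in X$, $\omega\notin X$, and no two independent crossing edges have the same color. A *$c$-schedule* is a sequence $X_1\subseteq\dots\subseteq X_m$ of clean sets such that $X_1$, the complement of $X_m$, and each $X_{t+1}\setminus X_t$ have at most $c$ vertices.

**Lemma 4.1.** *If $z\ge2c+20$ and the skeleton has a $c$-schedule, then the packing exists.*

*Proof.* Let $e_t$ be the crossing edge of the template that ends at its first vertex outside $X_t$. Let $\zeta(t)$ be the index of the zone of that vertex. The function $\zeta$ is non-decreasing.

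Call an item *active* at time $t$ if it has a crossing edge. The color of such an edge differs from that of $e_t$. No three crossing edges are pairwise independent, as there are only two colors. Hence, while an item is active, no other item is active, and neither the item nor the component of the template has two independent crossing edges.

Consider an item with $2s+1$ zones. For $1\le j\le2s+1$, let $t_j$ be the first time at which the number $N$ of its vertices in $X_t$ is at least $(j-\frac12)z$. Then $N\le(j-\frac12)z+c$. At time $t_j$ the crossing edges of the item lie on a subpath with four vertices. One of the two remaining subpaths is inside $X_{t_j}$ and the other is outside. So the crossing edges lie in the $j$-th zone, counted from one of the two ends. This zone has color 1 exactly if $j$ is odd.

It follows that the colors of $e_{t_1},\dots,e_{t_{2s+1}}$ are $0,1,\dots,0$. Thus $\zeta(t_{2s+1})-\zeta(t_1)\ge2s$, and both of these zones belong to bins. The item is active throughout $[t_1,t_{2s+1}]$, so these intervals are disjoint for distinct items.

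It remains to show that the two zones belong to the same bin. Suppose that a barrier lies between them. Throughout $[t_1,t_{2s+1}]$, every crossing edge in the component of the template has an end within distance one of $e_t$. So the branch of this barrier has at most one or at least $z-1$ vertices in $X_t$. At time $t_1$ no edge between the branch and $\omega$ crosses, so the branch is outside $X_t$. At time $t_{2s+1}$ no edge between the branch and $\alpha$ crosses, so it is inside. Some step therefore adds at least $z-2>c$ vertices, a contradiction.

Since $\zeta$ increases by at most $2q$ within a bin, we obtain a packing. ∎

The *bare* vertices are $\alpha$, the last vertex of each zone, and both ends of each edge joining a branch to a barrier. Each zone has at most two of them.

**Lemma 4.2.** *If the packing exists, then there is a schedule from $\{\alpha\}$ to the complement of $\{\omega\}$ in which each step adds one vertex or two bare vertices. Each of its sets has one crossing edge, or two independent crossing edges of different colors.*

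*Proof.* Add the template vertices in order. In each bin, process the items assigned to it one after another, as follows. Start an item while the next template vertex has color 0. Advance the item and the template until the next vertex of each is the last one of its zone, and add these two vertices together. After $2s_i$ such double steps, finish the last zone of the item. A bin has room for $2q$ double steps.

In a barrier, add the two ends of the edge to the branch together. Then finish the branch before continuing along the template. ∎

### 4.2 Hubs and Probes

Both constructions use hubs $L=\{\ell_0,\dots,\ell_k\}$ and $R=\{r_0,\dots,r_k\}$, and a list of $P$ sets of hubs called *types*. To each skeleton vertex that is not bare we attach a new leaf, called a *probe*. The skeleton vertex is the *parent* of the probe. We assign the types to the probes cyclically along each zone, and make each probe adjacent to the hubs in its type.

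The skeleton and the probes form a forest $F$ of maximum degree 3. Its pathwidth is at most 2, because deleting the template leaves caterpillars. A crossing edge of $F$ fails to be independent of at most 12 others. Hence any $13j+1$ crossing edges of $F$ include $j+1$ pairwise independent ones.

A set is *rich for a type* if it contains a probe of that type together with its parent. It is *rich* if this holds for all types.

**Lemma 4.3.** *For every $d$ there is a number $c(d)$, independent of $z$, for which the following holds when $z\ge c(d)$. Let $W$ contain more than $c(d)$ skeleton vertices, and let at most $d$ edges within zones cross $W$. If at most $d$ probes of some type lie outside $W$ and have their parent in $W$, then $W$ is rich for that type.*

*Proof.* Put $\lambda=(d+1)P+2$ and $c(d)=(d+1)\lambda$. A maximal subpath of a zone inside $W$ is the whole zone or is incident with a crossing edge of the zone. So one such subpath has at least $\lambda$ vertices. It carries $d+1$ probes of the given type, and one of them lies in $W$. ∎

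For a yes-instance, Lemma 4.2 yields the following *standard decomposition*. It has a main path with $L\cup\{\alpha\}$ at one end and $R\cup\{\omega\}$ at the other. Each of these two sets is split into two subtrees with at most $k$ leaves. Along the path we hang one subtree for each step of the schedule, holding the added vertices and their probes. Such a subtree has at most two leaves. Every cut outside the main path thus has a side with at most $k$ vertices, and only the cuts of the main path need to be checked.

### 4.3 Unions Containing the Matchings

Let $k\ge2$. We make $L$ complete to $R$. A skeleton vertex of color $i$ is adjacent to $\ell_i,\ell_k,r_0,r_1,r_k$, with two exceptions: $\alpha$ is not adjacent to $\ell_0$, and $\omega$ is not adjacent to $r_0$ or $r_1$. The types are
$$\{\ell_j\},\quad\{\ell_j,\ell_k\},\quad\{r_j\},\quad\{r_j,r_k\}\qquad(0\le j<k).$$

**Lemma 4.4.** *For a yes-instance, the standard decomposition has mim-width at most $k$. If $k\ge9$, it has width at most $k$ for every $\mathcal F^*$.*

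*Proof.* Let $(X,Y)$ be a cut of the main path with $L\subseteq X$. Let $M$ be an induced matching in it, and let $j\le2$ be the number of edges of $F$ in $M$.

Suppose first that $M$ uses a hub of $L$. Since $L$ is complete to $R$, every edge of $M$ outside $F$ then uses a hub of $L$. If $j\ge1$, the ends in $Y$ of the $j$ forest edges have $j+1$ neighbors in $L$, which $M$ cannot use. If $j=0$, then $M$ cannot use all of $L$, because the only vertex whose neighborhood in $L$ is $\{\ell_k\}$ is $\alpha\in X$. In both cases $|M|\le k$.

Otherwise, every edge of $M$ outside $F$ uses a hub of $R$. If $j\ge1$, then $r_0,r_1,r_k$ cannot be used. If $j=0$, then not all of $R$ is used, since $\omega\in Y$. Again $|M|\le k$.

Finally, every vertex of $F$ has degree at most 4 in the cut graph, and hubs on opposite sides are adjacent. A chain or anti-matching of order at least 10 has two non-adjacent vertices of degree at least 5 on opposite sides. So it does not occur. ∎

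**Lemma 4.5.** *If the graph has mim-width at most $k$, then the skeleton has a $2c(13k)$-schedule.*

*Proof.* Take a decomposition of mim-width at most $k$. At most $13k$ edges of $F$ cross each cut. Call a displayed set *large* if it has more than $c=c(13k)$ skeleton vertices. By Lemma 4.3, large sets are rich.

Let $\Sigma$ be a set of $k+1$ hubs that meets both $L$ and $R$. For each $s\in\Sigma$, some type meets $\Sigma$ exactly in $s$. For $s=\ell_k$ we take $\{\ell_j,\ell_k\}$ with $\ell_j\notin\Sigma$, the case $s=r_k$ is symmetric, and otherwise we take $\{s\}$. Hence $\Sigma$ cannot lie outside a large set, as this would give an induced matching of size $k+1$.

It follows that each large set contains at least $k+1$ hubs, so no three large sets are disjoint. Moreover, a cut with two large sides separates $L$ from $R$.

The tree edges with two large sides therefore form a path. It is non-empty, since some edge has at least a third of the skeleton on each side. Each subtree hanging from an inner node of the path has at most $c$ skeleton vertices, and each of the two ends has at most $2c$. It remains to show that each cut $(X,Y)$ of the path, with $L\subseteq X$, restricts to a clean set.

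Choose probes of the types $\{\ell_0\},\dots,\{\ell_{k-1}\}$ that lie in $Y$ together with their parents. Their edges to $L$ form an induced matching $M$ of size $k$. If $\alpha\in Y$, we could add the edge $\ell_k\alpha$ to $M$. So $\alpha\in X$, and symmetrically $\omega\in Y$. If two independent crossing edges of the skeleton had color $i$, we could exchange the edge of $M$ at $\ell_i$ for these two edges. This would again give an induced matching of size $k+1$. ∎

Together with Lemma 4.1, these two lemmas prove cases 1 and 2 of Theorem 3.1.

### 4.4 Anti-Matchings

Now let $k=2$. The *core hubs* are $\ell_0,\ell_1,r_0,r_1$. The only edges between hubs are $\ell_0\ell_1$ and $r_0r_1$. A skeleton vertex of color $i$ is adjacent to $\ell_i$ and $r_0$. In addition, $\alpha$ is adjacent to $\ell_2$ and $\omega$ is adjacent to $r_2$. The types are the 16 unions of
$$\text{one of }\{\ell_0\},\{\ell_1\},\{\ell_0,\ell_1\},\{\ell_1,\ell_2\}\quad\text{with one of }\{r_0\},\{r_1\},\{r_0,r_1\},\{r_1,r_2\}.$$

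A vertex of $F$ *misses* a core hub if its hub neighbors are exactly the other three core hubs. We add one more component to $F$, the *guard*. It is a path whose vertices miss $\ell_0,r_0,\ell_1,r_1,\ell_0,r_0,\dots$ in turn, and whose number of vertices is a sufficiently large constant divisible by four. Every vertex of $F$ has a core neighbor in $L$ and one in $R$.

In the standard decomposition we add the guard directly after $\alpha$, two vertices at a time.

**Lemma 4.6.** *For a yes-instance, no cut of the standard decomposition contains an induced chain or anti-matching of order 3.*

*Proof.* Consider a cut $(X,Y)$ of the main path with $L\subseteq X$, and keep only one vertex from each class of twins in its cut graph. Since $\alpha\in X$ and $\omega\in Y$, the edges incident with $L$ now form a forest, and so do those incident with $R$. These two forests are disjoint.

There are at most two further edges. Each is the middle edge of a path $\ell\,y\,x\,r$ with $\ell\in L$ and $r\in R$, where $x$ and $y$ have degree two. The pair $(\ell,r)$ is $(\ell_i,r_0)$ for a skeleton edge of color $i$. For a guard edge it is $(\ell_0,r_1)$ or $(\ell_1,r_0)$, and the template edge has color 0 while the guard is added. So two such paths never have the same pair of ends.

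Every cycle uses both paths and at least two more edges, and hence has length at least 8. The chain and the anti-matching of order 3 have no twins and contain a $C_4$ and a $C_6$, respectively. So neither occurs. ∎

**Lemma 4.7.** *If the graph has a decomposition $T$ with no induced $C_6$ in any cut, then the skeleton has a $2c(104)$-schedule.*

*Proof.* Let $(X,Y)$ be a cut of $T$. Let $s\in X$ and $s'\in Y$ be core hubs, one from $L$ and one from $R$. Consider the crossing edges of $F$ whose end in $Y$ is adjacent to $s$ and whose end in $X$ is adjacent to $s'$. Two independent ones would form an induced $C_6$ with $s$ and $s'$. Therefore:

(1) No two of these edges are independent, and there are at most 13 of them.

The edges of $T$ with two core hubs on each side form a non-empty path, whose cuts we call *central*. Deleting the nodes of this path leaves subtrees, whose leaf sets we call *pieces*. Four pieces, two at each end, contain one core hub each, and we call them *legs*. The other pieces contain no core hub. For a piece $W$, let $s_W$ be its core hub if it is a leg, and let $s_W=\ell_0$ otherwise. Then:

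(2) No piece $W$ contains three vertices that respectively miss the three core hubs other than $s_W$.

(3) For a leg $W$, at most 26 edges of $F$ lead from $W$ to a vertex outside $W$ that is adjacent to $s_W$.

Indeed, three vertices as in (2) would form an induced $C_6$ with the three hubs. Statement (3) follows from (1) with $s=s_W$ and the two choices of $s'$.

*Step 1: the central cuts separate $\ell_0,\ell_1$ from $r_0,r_1$.* Suppose instead that they have $\ell,r\in X$ and $\ell',r'\in Y$, where $\{\ell,\ell'\}=\{\ell_0,\ell_1\}$ and $\{r,r'\}=\{r_0,r_1\}$. One end of each guard edge misses a hub of $L$, and the other end misses a hub of $R$. So every crossing guard edge is counted in (1) for $(s,s')=(\ell,r')$ or for $(s,s')=(r,\ell')$. Hence at most 26 guard edges cross a central cut, and at most 52 leave a piece that is not a leg.

Let $u$ be a guard vertex in a piece $W$, at distance at least three from the ends of the guard. There are three consecutive guard vertices adjacent to $s_W$ that include $u$ or a neighbor of $u$. By (2), they are not all in $W$. So, within distance three of $u$, some guard edge leads from $W$ to an outside neighbor of $s_W$. By (3) and the previous paragraph, the number of guard vertices in a piece is bounded by an absolute constant.

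As the guard is long, some central cut has many guard vertices on both sides. Few guard edges cross it, so each side contains six consecutive guard vertices. Choose non-adjacent guard vertices $x\in X$ missing $\ell$ and $y\in Y$ missing $\ell'$. Then $\ell,\ell',x,r',r,y$ is an induced $C_6$ in the cut graph, a contradiction.

*Step 2: every piece has at most $c=c(104)$ skeleton vertices.* By Step 1 and (1), at most 52 edges of $F$ cross a central cut. So at most 104 leave a piece that is not a leg.

Let $W$ be a leg, and let $W'$ be the other leg at the same end. The two ends of an edge within a zone are both adjacent to $s_W$ or both adjacent to $s_{W'}$. Applying (3) to both legs, at most 52 such edges join $W$ to $W'$. Thus at most 104 of them leave $W$.

The three types that miss a core hub other than $s_W$ all contain $s_W$. By (3), at most 26 probes of these types lie outside $W$ and have their parent in $W$. Lemma 4.3 and (2) now give the claim for every piece.

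*Step 3: the schedule.* Keep the central cuts $(X,Y)$, with $\ell_0\in X$, that have more than $c$ skeleton vertices on both sides. By Step 2 they satisfy the size conditions of a $2c$-schedule. By Lemma 4.3 both their sides are rich. We show that they are clean.

If $\ell_2\in Y$, then $\ell_2,r_0,r_1$ form an induced $C_6$ with probes in $X$ of the types $\{\ell_1,\ell_2,r_0\}$, $\{\ell_1,\ell_2,r_1\}$ and $\{\ell_0,r_0,r_1\}$. So $L\subseteq X$, and symmetrically $R\subseteq Y$.

If $\alpha\in Y$, then $L$ forms an induced $C_6$ with $\alpha$ and two probes in $Y$ whose neighborhoods in $L$ are $\{\ell_0,\ell_1\}$ and $\{\ell_1,\ell_2\}$. So $\alpha\in X$, and symmetrically $\omega\in Y$.

Finally, (1) for $(s,s')=(\ell_i,r_0)$ excludes two independent crossing edges of color $i$. ∎

Lemmas 4.1, 4.6 and 4.7 prove case 3, which completes the proof of Theorem 3.1.

**Remark 4.8.** Section 7 of the arXiv version of [9] states a pruning proposition. It concerns graphs of width at most $t$ in which deleting at most $t$ vertices leaves many $p$-vertex components that are isomorphic and identically attached. It asserts that if their number is large in terms of $t$ and $p$, then deleting one of them preserves the width.

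This needs an additional hypothesis. Apply Section 4.3 with $k=2$, $q=1$, and $b+1$ items of size 1. For every $b$, the mim-width lies between 3 and 8, and it drops to at most 2 when one item and its probes are deleted. These graphs have unbounded treedepth, so they do not contradict the treedepth theorem of [9]. Our algorithm does not use the proposition.

## 5 Treewidth and Fan Number

In this section we prove Theorem 3.2. Fix $k\ge1$, $w$ and $h$. We consider graphs of treewidth at most $w$, which in case (b) also have fan number at most $h$. *Bounded* means bounded by a computable function of $k,w,h$, and *efficiently* means in fixed-parameter time for these parameters. A *separation* is a partition $(A,S,B)$ of $V(G)$ with $2\le|S|\le w+1$ and no edge between $A$ and $B$.

### 5.1 Lanes and Switches

Let $T$ be a good decomposition and $(A,S,B)$ a separation. The minimal subtree of $T$ containing $S$ is a subdivision of a cubic tree with $2|S|-3$ edges. We call the corresponding paths *lanes*.

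Fix a lane. Let $W_1,\dots,W_m$ be the leaf sets of the subtrees hanging from its inner nodes, in order. Let $W_0$ and $W_{m+1}$ be the leaf sets beyond its two ends, so that $S\subseteq W_0\cup W_{m+1}$. The lane displays the sets $X_t=W_0\cup\dots\cup W_t$ for the *times* $0\le t\le m$. A time $1\le t<m$ is a *switch* if $W_t\cup W_{t+1}$ meets both $A$ and $B$.

**Lemma 5.1.** *In both cases of Theorem 3.2, a good decomposition can be efficiently transformed into a good one in which every lane has a bounded number of switches.*

We use a single operation. Let $i<j$ be times. Let $Z\subseteq W_1\cup\dots\cup W_m$ be such that each $Z\cap W_t$ is a union of components of $G[W_t]$. Put $U=(X_j\setminus X_i)\setminus Z$. The *move* $(i,j,Z)$ arranges the vertices in six consecutive groups:
$$X_i\setminus Z,\qquad U\cap B,\qquad Z\cap A,\qquad Z\cap B,\qquad U\cap A,\qquad\text{all other vertices.}$$
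The two ends of the lane stay in place. For each group in turn, we hang the non-empty restrictions of the old subtrees to that group, in their old order.

By Observation 2.1, all sets displayed in the new hanging subtrees are good. Other lanes are unaffected. The first group contains at most as many switches as there were before $i$, and the last group at most as many as there were after $j$. The four middle groups contain none, and there are at most five junctions between groups. So the move decreases the number of switches if at least six lie strictly between $i$ and $j$.

To prove Lemma 5.1, it therefore suffices to show the following. If a lane has sufficiently many switches, then we can find such a move for which all new cuts along the lane are good. All choices below can be made efficiently, using Fact 2.2.

### 5.2 Chains and Width One

*Proof of Lemma 5.1 in case (a).* Consider a set of at most $2k+2$ vertices of $A$ such that no edge between them crosses $X_t$. Its *shape* records, for each of its vertices, the neighborhood in $S$ and whether the vertex lies in $X_t$. We say that this shape is *available* at time $t$. The number of shapes is bounded.

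We claim that each shape is available during a bounded number of maximal intervals. Take one witness $P_a\cup Q_a$ from each such interval, in order, where $P_a$ is its part inside the cut. For $a<b$ some edge joins $P_a$ to $Q_b$. Otherwise $P_a\cup Q_b$ would witness the shape at all intermediate times.

If there are many intervals, Ramsey's theorem gives a long subsequence with vertices $p_a\in P_a$ and $q_a\in Q_a$ such that $p_aq_b$ is an edge whenever $a<b$. As $p_aq_a$ is never an edge, the $p_a$ are distinct, and so are the $q_a$. We obtain a subgraph $K_{w+1,w+1}$, which contradicts $\operatorname{tw}(G)\le w$. This proves the claim, and the same holds for $B$.

There is consequently an interval $I$ with many switches during which the available shapes of $A$ and of $B$ do not change. For $s,t\in I$, put $X(s,t)=(X_s\cap A)\cup(X_t\setminus A)$. For $i,j\in I$, the move $(i,j,\emptyset)$ creates only the sets $X(i,t)$ and $X(t,j)$ with $i\le t\le j$.

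Suppose that $X(s,t)$ has an obstruction with no edge inside $A$. Replacing its vertices in $A$ by a set of the same shape at time $t$ gives an obstruction for $X_t$, which is impossible. By symmetry, every obstruction for $X(s,t)$ has an edge inside $A$ and an edge inside $B$. These form an induced $2K_2$. Chains have no induced $2K_2$, so for $\mathcal F^*=\mathcal F_{\rm chain}$ any $i,j\in I$ will do.

It remains to treat $k=1$ when $2K_2$ is an obstruction. Call a time $t$ *$A$-idle* if no edge of $G[A]$ crosses $X_t$, and define *$B$-idle* in the same way. Every time is $A$-idle or $B$-idle. The set $X(s,t)$ is good if $s$ is $A$-idle or $t$ is $B$-idle.

Split $I$ into three parts, each with at least six switches in its interior. If the first part has an $A$-idle time $i$ and the last has a $B$-idle time $j$, we use these. Otherwise all times in the first part are $B$-idle, or all times in the last part are $A$-idle. We then let $i$ and $j$ be the ends of that part. ∎

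### 5.3 Excluding a Fan

*Proof of Lemma 5.1 in case (b).* No matching with more than $\nu=k(w+1)$ edges crosses a good set. Indeed, contracting its edges leaves a $(w+1)$-colorable graph, and a largest color class gives an induced matching of size $k+1$.

A *row* is a sequence of times $p_0<\dots<p_n$. Its *blocks* are the intervals $[p_{a-1},p_a]$. It partitions $V(G)$ into *layers*: layer 0 is $X_{p_0}$, layer $a$ is $X_{p_a}\setminus X_{p_{a-1}}$ for $1\le a\le n$, and layer $n+1$ is the rest. Layers $1,\dots,n$ are *inner*. An edge or a connected subgraph *spans* $[p,q]$ if it has a vertex in $X_p$ and a vertex outside $X_q$.

We start with a sufficiently long row in which each block has at least six switches in its interior. We then pass to subsequences, which preserves the properties established earlier.

*Step 1: the hubs.* Color each pair $p<q$ of the row by the maximum size of a matching whose edges span $[p,q]$. There are at most $\nu+1$ colors, so by Ramsey's theorem we may assume that all pairs have the same color. Let $H$ consist of $S$ and the vertices of a maximum matching spanning $[p_0,p_n]$.

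The set $H$ has bounded size and avoids the inner layers. An edge of $G-H$ spanning a block would enlarge the matching for that block. Hence every edge of $G-H$ joins equal or consecutive layers.

*Step 2: long and short components.* At most $\nu$ components of $G-H$ span any interval. By Ramsey's theorem we may assume that this number is the same for all pairs of the row. Then each component of $G-H$ is either *long*, meaning that it spans the whole row, or *short*, meaning that it spans no block. There are at most $\nu$ long components, and each short one lies within two consecutive layers.

We claim that a long component has neighbors of $H$ in only a bounded number of layers. Otherwise, some $x\in H$ has neighbors in the component in many layers. Mark one in each of these layers. Take a minimal tree in the component containing the marked vertices, and suppress its unmarked vertices of degree two. The resulting tree is large, so it has a path on $h+1$ vertices or a vertex of degree at least $2\nu+4$.

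In the first case, each vertex of the path is marked or has a further branch leading to a marked vertex. Together with $x$, this gives a subdivided $(h+1)$-fan, a contradiction.

In the second case, there are $2\nu+4$ paths, disjoint except for their common first vertex in some layer $a$, that end in distinct layers. By symmetry, we may assume that $\nu+1$ of them end in layers at least $a+2$. Their second vertices lie in layers at most $a+1$. So they contain $\nu+1$ disjoint edges crossing $X_{p_{a+1}}$, again a contradiction. This proves the claim.

By passing to a run of consecutive blocks, we may now assume that no vertex in an inner layer of a long component has a neighbor in $H$.

*Step 3: the move.* Each component of $G-H$ lies in $A$ or in $B$. Let $\Lambda_A$ and $\Lambda_B$ be the unions of the long components in $A$ and in $B$. Let $\mu_A(t)\le k$ be the maximum size of an induced matching in the cut graph of $X_t$ restricted to $\Lambda_A$, and define $\mu_B(t)$ likewise.

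Color each pair $p<q$ by the set $\{N(v)\cap H: v\in X_q\setminus X_p\}$, together with the minima of $\mu_A$ and of $\mu_B$ on $[p,q]$. A last application of Ramsey's theorem gives a row $p_0<\dots<p_9$ in which all pairs have the same color.

Choose $i\in[p_3,p_4]$ minimizing $\mu_A$ and $j\in[p_5,p_6]$ minimizing $\mu_B$. These are also the minima on the whole row. Let $Z$ be the union of the short components that have a vertex outside $X_i$ and a vertex in $X_j$. Then $Z$ lies in layers $3,\dots,7$, which avoid $H$. So the move $(i,j,Z)$ is defined, and its set $U$ is contained in $\Lambda_A\cup\Lambda_B$.

*Step 4: the new cuts.* Let $X'$ be a set displayed along the new lane but not along the old one. Then $X_{p_2}\subseteq X'\subseteq X_{p_7}$. Let $t\in[p_2,p_7]$ be the old position of the last subtree added to $X'$. If that subtree precedes $p_2$, take $t=p_2$. By the order of the six groups:

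- on $\Lambda_A$, the set $X'$ agrees with $X_t$ or with $X_i$;
- on $\Lambda_B$, it agrees with $X_t$ or with $X_j$;
- on each short component that it splits, it agrees with $X_t$.

For any set $X$ with $X_{p_2}\subseteq X\subseteq X_{p_7}$, the crossing edges of $G-H$ have both ends in layers $2,\dots,8$. By Step 2, the cut graph of $X$ without its isolated vertices is therefore a vertex-disjoint union of three graphs. Two of them are formed by the crossing edges inside $\Lambda_A$ and inside $\Lambda_B$. We denote the third by $K(X)$.

We map $K(X')$ to $K(X_t)$ as follows. Suppose that $v$ lies in layers $3,\dots,7$ and that all its neighbors in $K(X')$ belong to $H$. Map $v$ to a vertex with the same neighborhood in $H$, chosen in layer 1 if $v\in X'$ and in layer 9 otherwise. Such a vertex exists by Step 3, and it is not incident with any edge of $G-H$ crossing $X_t$. Map every other vertex to itself. Such a vertex lies outside layers $3,\dots,7$ or in a short component split by $X'$, so it is on the same side of $X'$ as of $X_t$.

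This map preserves sides, as well as adjacency and non-adjacency across the cut. Hence every twin-free induced subgraph of $K(X')$ is also an induced subgraph of $K(X_t)$.

A connected obstruction for $X'$ would lie in one of the three graphs. It would thus give an obstruction for $X_t$, $X_i$ or $X_j$, which is impossible. For matchings, write $\operatorname{mim}$ for the maximum size of an induced matching. By the choice of $i$ and $j$, an induced matching in the cut graph of $X'$ has size at most
$$\operatorname{mim}K(X_t)+\mu_A(t)+\mu_B(t).$$
This sum is the maximum size of an induced matching in the cut graph of $X_t$, so it is at most $k$. Hence $X'$ is good. ∎

### 5.4 The Algorithm

A *scheme* is a subcubic tree in which the vertices of $S$ are leaves, any other leaves are empty, and each edge is labeled $A$ or $B$. An *$A$-filling* subdivides edges labeled $A$ and attaches a rooted binary tree to each new node, so that the leaves of these trees are exactly the vertices of $A$. A *$B$-filling* is defined in the same way. A scheme with one filling of each kind gives a decomposition of $G$ once its empty leaves are pruned.

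**Lemma 5.2.** *There is a bounded number $c$ such that, given a separation and a good decomposition, we can efficiently find a good decomposition obtained by filling a scheme with at most $c$ nodes.*

*Proof.* Apply Lemma 5.1 and subdivide the lanes at their switches. In each resulting segment, the hanging subtrees all lie in $A$, or all lie in $B$, or there is only one. In the first two cases the segment becomes an edge of the scheme.

A single subtree meeting both $A$ and $B$ is replaced by its restrictions to $A$ and to $B$, joined at a new root. This is safe by Observation 2.1. It requires only a constant number of scheme nodes, including two pendant edges with empty leaves on which the restrictions are attached. ∎

Fix an ordering of $S$. The *description* of a set $X_A\subseteq A$ is the set of isomorphism classes, with $S$ fixed pointwise, of the pairs $(G[S\cup Q],\,Q\cap X_A)$ for $Q\subseteq A$ and $|Q|\le2k+2$. An obstruction has $2k+2$ vertices. So whether a set $X$ is good is determined by $G[B\cup S]$, the set $X\setminus A$, and the description of $X\cap A$.

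Given an $A$-filling and an oriented edge $e$ of the scheme, consider the subsets of $A$ that lie on the tail side of the edges into which $e$ is subdivided. The *profile* of the filling records the scheme and, for each $e$, the set of descriptions of these subsets. The *signature* of the boundaried graph $G[A\cup S]$ consists of:

- the graph $G[S]$;
- the profiles of all $A$-fillings of schemes with at most $c$ nodes whose attached trees display only good subsets of $A$;
- in case (b), its class in Fact 2.2 for the sentence expressing $\operatorname{fan}(G)\le h$.

A subset of $A$ is good in $G$ exactly if it is good in $G[A\cup S]$, so the signature depends only on the boundaried graph. It can be computed by brute force. The number $N$ of signatures is bounded.

**Lemma 5.3.** *Let $G'$ arise from $G$ by replacing $G[A\cup S]$ with a boundaried graph of the same signature, and suppose that $\operatorname{tw}(G')\le w$. Then $G'$ has a good decomposition exactly if $G$ does. If both boundaried graphs have bounded size, the decompositions can be translated efficiently.*

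*Proof.* In case (b), the graph $G'$ also has fan number at most $h$. So Lemma 5.2 applies to both graphs, and it suffices to treat one direction.

Take a good decomposition of one graph obtained by filling a scheme with at most $c$ nodes. Exchange its $A$-filling for a filling in the other graph that has the same profile and whose attached trees display only good sets. The sets displayed in the trees attached by the $B$-filling remain good.

Each scheme edge is subdivided by at most one of the two fillings. Hence the cuts along it are exactly the combinations of one subset of $A$, one subset of $B$ and a fixed subset of $S$, where the first two are supplied by the respective fillings. The descriptions are unchanged, so these cuts remain good. If the boundaried graphs have bounded size, the new filling is found by brute force. ∎

*Proof of Theorem 3.2.* We may assume that $k\le\operatorname{tw}(G)+1$ and that $G$ has at least two vertices. Compute an optimal rooted binary tree decomposition with polynomially many nodes, and add two fixed vertices to all bags. Let $w$ be its width. In case (b), compute $h=\operatorname{fan}(G)$ using Fact 2.2. Each node defines a boundaried graph, induced by the bags in its subtree, whose boundary is its own bag in some fixed order.

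While the tree has height greater than $N$, choose a node whose subtree has height exactly $N+1$. This subtree has bounded size. On a longest downward path in it, two nodes have the same signature. Replace the subtree of the upper node by that of the lower node, identifying their ordered bags, and change the graph accordingly. This decreases the number of nodes and keeps the width at most $w$. By Lemma 5.3, it preserves the answer.

After polynomially many replacements the graph has bounded size, and we solve it by brute force. If it has a good decomposition, we undo the replacements one at a time using Lemma 5.3. ∎

## 6 Concluding Remarks

Result 1 determines the complexity of $\mathcal F^*$-Branchwidth under treewidth for every union of primal families. It also shows that, for mim-width, none of the three parameterizations of [9] survives its most natural relaxation. Unless $\mathrm P=\mathrm{NP}$, the degree bound cannot be dropped, treedepth cannot be replaced by pathwidth, and feedback edges cannot be replaced by feedback vertices.

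We have not proved Result 2 for $\mathcal F_{\rm anti}$ or $\mathcal F_{\rm anti}\cup\mathcal F_{\rm chain}$. For these two unions a good cut may be crossed by a large matching, so the first step of Section 5.3 fails. Their complexity under treewidth and fan number remains open.

We also do not know the smallest treewidth at which computing mim-width is NP-hard; our upper bound is 7. Finally, Theorem 3.1 rules out a fixed-parameter approximation of mim-width by treewidth with ratio below $3/2$, unless $\mathrm P=\mathrm{NP}$. It would be interesting to know whether some constant ratio can be achieved.

## References

1. S. Arnborg, B. Courcelle, A. Proskurowski, D. Seese. An algebraic theory of graph reduction. *J. ACM* 40, 1993.
2. B. Bergougnoux, É. Bonnet, J. Duron. Mim-width is paraNP-complete. *ICALP 2025*. arXiv:2501.05638.
3. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.
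4. H. L. Bodlaender, T. Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. *J. Algorithms* 21, 1996.
5. M. Bojańczyk, Mi. Pilipczuk. Optimizing tree decompositions in MSO. *STACS 2017*. arXiv:1701.06937.
6. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85, 1990.
7. G. Ding, B. Oporowski. On tree-partitions of graphs. *Discrete Math.* 149, 1996.
8. M. Dupré la Tour, M. Lafond, N. Ndiaye. On the hardness of recognizing graphs of small mim-width and its variants. *ICALP 2026*. arXiv:2512.06186.
9. E. Eiben, R. Ganian, T. Hamm, L. Jaffke, O. Kwon. A unifying framework for characterizing and computing width measures. *ITCS 2022*. arXiv:2109.14610.
10. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
11. T. Korhonen, S. Oum. Branch-width of connectivity functions is fixed-parameter tractable. arXiv:2601.04756, 2026.
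12. S. H. Sæther, M. Vatshelle. Hardness of computing width parameters based on branch decompositions over the vertex set. *Theoret. Comput. Sci.* 615, 2016.
13. M. Vatshelle. *New Width Parameters of Graphs*. PhD thesis, University of Bergen, 2012.
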